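\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Viscous Hamilton--Jacobi equations at the critical coupling]
{On the critical coupling in the ergodic problem for viscous Hamilton--Jacobi equations with decaying potentials}
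\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a short-range potential $f$ and $m>N/(N-1)$, the generalized principal eigenvalue of $-\Delta u+\frac1m|\nabla u|^m=\beta f-\lambda$ in $\RN$ vanishes up to a critical coupling $\beta_c>0$ and is negative beyond it. We determine the nature of this phase transition for every such $m$, with no symmetry assumption and allowing $f$ to change sign. At $\beta_c$ the solution is unique up to a constant, even among subsolutions, and its gradient has a universal profile at infinity. The associated feedback diffusion is recurrent if and only if $m\ge1+1/\sqrt{N-1}$, and positive recurrent if and only if $m>1+1/(\sqrt N-1)$. Thus criticality does not imply recurrence, in contrast with the quadratic case. We also find the exact asymptotics of the eigenvalue as $\beta\downarrow\beta_c$, which extends the threshold laws of Klaus and Simon.
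\end{abstract}
\keywords{Viscous Hamilton--Jacobi equations, ergodic control, criticality, infinitesimally invariant measures, coupling constant threshold.}
\subjclass[2020]{35J60, 35P30, 60J60, 93E20}
\maketitle

\section{Introduction}
This paper deals with the ergodic problem
\begin{equation}\label{EP}\tag{EP}
-\Delta u(x)+\frac1m|\nabla u(x)|^m=\beta f(x)-\lambda\quad\text{in }\RN .
\end{equation}
The unknown is the pair $(u,\lambda)$. The exponent $m>1$ is fixed, $\beta\ge0$ is a coupling constant, and the potential $f$ vanishes at infinity. We write $p=m/(m-1)$ and $\jb{x}=(1+|x|^2)^{1/2}$. The following hypotheses are in force throughout.

\begin{assumption}\label{A1}
$N>p$. Equivalently, $N\ge2$ and $m>1+\frac1{N-1}$.
\end{assumption}

\begin{assumption}\label{A2}
The function $f\in C^1(\RN)$ is negative somewhere, and there are $C_0,\delta_0>0$ with
\[
|f(x)|\le C_0\jb{x}^{-p-\delta_0},\qquad |\nabla f(x)|\le C_0\jb{x}^{-p-1},\qquad x\in\RN .
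\]
\end{assumption}

Remark~\ref{R2.1} explains the role of these conditions. We use the notation
\[
H(\xi)=\frac1m|\xi|^m,\qquad \cF[u]=-\Delta u+H(\nabla u).
\]
The ball and the sphere of radius $r$ about the origin are $B_r$ and $S_r$. The letters $c,C$ stand for positive constants that may change from line to line.

\subsection{Background and Motivation}
Equation \eqref{EP} is the Bellman equation for the problem of minimizing
\[
\limsup_{T\to\infty}\frac1T\,\mathbb{E}\int_0^T\Bigl(\frac1p|\xi_t|^p+\beta f(X_t)\Bigr)\D t,
\qquad \mathrm{d}X_t=-\xi_t\D t+\sqrt2\D W_t ,
\]
over adapted controls $\xi$. For small $\beta$ it is best to let the particle escape. For large $\beta$ it pays to hold the particle near the wells of $f$. A critical coupling $\beta_c$ separates the two regimes, and three questions arise there.
\begin{itemize}
\item[(Q1)] Is the solution at $\beta=\beta_c$ unique?
\item[(Q2)] Is its feedback diffusion transient, null recurrent or positive recurrent?
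\item[(Q3)] How fast does the eigenvalue leave zero as $\beta$ crosses $\beta_c$?
\end{itemize}

For $m=2$ the substitution $\psi=e^{-u/2}$ gives the Schr\"odinger equation $-2\Delta\psi+\beta f\psi=\lambda\psi$. Linear criticality theory \cite{Pinsky} then answers (Q1) and (Q2); in that theory criticality is equivalent to recurrence. Klaus and Simon \cite{KS} answered (Q3). Ichihara \cite{I13} developed a criticality theory for quadratic Hamiltonians with variable coefficients, where the substitution is not available. In \cite{I15} he considered general exponents, and studied the dependence of the eigenvalue on $\beta$ and its relation to the optimal cost. Chasseigne and Ichihara \cite{CI} treated sign-changing potentials for $m>2$ and bounded $\beta_c$ from below, uniformly for large $m$.

For $m\ne2$ these works show that the transition takes place. As far as we know, its description has remained open: we are aware of no answer to (Q1) for $m<2$, and of no full answer to (Q2) or (Q3) for any $m\ne2$. When $m\ge2$ the critical solution tends to infinity. Uniqueness and plain recurrence in that range are therefore close to the Lyapunov function arguments of \cite{I13,I15}, and we do not count them as new. When $m<2$ the critical solution is bounded, so the uniqueness theory for coercive data \cite{BM,ABC,ABR} does not apply.

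There is a related variational theory. If $u$ is radial and $-p\varphi'/\varphi=|u'|^{m-2}u'$, then \eqref{EP} becomes $p^{p-1}\Delta_p\varphi=(\beta f-\lambda)\varphi^{p-1}$. For the $p$-Laplacian, criticality was studied by Pinchover and Tintarev \cite{PT}, and weak coupling by Ekholm, Frank and Kova\v r\'ik \cite{EFK}. We also recall recent work of Das, Kova\v r\'ik and Pinchover on weak perturbations of critical $p$-Schr\"odinger operators. The radial reduction predicts the exponents found below. For nonradial $f$, however, the field $|\nabla u|^{m-2}\nabla u$ need not be a gradient, and the two equations are no longer equivalent.

\subsection{Main results}
The generalized principal eigenvalue and the critical coupling are
\[
\lambda^*(\beta)=\sup\{\lambda:\ \eqref{EP}\text{ has a }C^2\text{ subsolution}\},
\qquad \beta_c=\max\{\beta\ge0:\ \lambda^*(\beta)=0\}.
\]
We have $0<\beta_c<\infty$ by Lemma~\ref{L2.1}. A \emph{weak subsolution} is a locally Lipschitz function that satisfies the corresponding inequality in the sense of distributions. The first theorem answers (Q1).

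\begin{theorem}\label{T1.1}
For $\beta=\beta_c$ and $\lambda=0$, equation \eqref{EP} has a solution $u\in C^2(\RN)$, and every weak subsolution differs from $u$ by a constant. Moreover, for some $\delta>0$,
\begin{equation}\label{E-b}
b(x):=|\nabla u|^{m-2}\nabla u=m(N-p)\frac{x}{|x|^2}+O(|x|^{-1-\delta})\quad\text{as }|x|\to\infty .
\end{equation}
\end{theorem}

This is the content of Theorems~\ref{T2.1} and~\ref{T2.2}. The drift $b$ is bounded and continuous, so the feedback diffusion
\begin{equation}\label{E-X}
\mathrm{d}X_t=-b(X_t)\D t+\sqrt2\D W_t
\end{equation}
is well defined. Its type depends only on $N$ and $m$.

\begin{theorem}\label{T1.2}
The diffusion \eqref{E-X} is
\begin{itemize}
\item[(a)] transient if $1+\frac1{N-1}<m<1+\frac1{\sqrt{N-1}}$;
\item[(b)] null recurrent if $1+\frac1{\sqrt{N-1}}\le m\le1+\frac1{\sqrt N-1}$;
\item[(c)] positive recurrent if $m>1+\frac1{\sqrt N-1}$, that is, if $N>p^2$.
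\end{itemize}
\end{theorem}

The range in (a) is nonempty for every $N\ge3$. So the equivalence of criticality and recurrence fails for subquadratic Hamiltonians, although uniqueness survives. The last theorem answers (Q3).

\begin{theorem}\label{T1.3}
There is a constant $c_f>0$ such that, as $\varepsilon\downarrow0$,
\[
\lambda^*(\beta_c+\varepsilon)=-(c_f+o(1))\times
\begin{cases}
\varepsilon^{\frac{p(p-1)}{N-p}}&\text{if }p<N<p^2,\\[1mm]
\varepsilon/\log(1/\varepsilon)&\text{if }N=p^2,\\[1mm]
\varepsilon&\text{if }N>p^2 .
\end{cases}
\]
In particular, $\lambda^*$ is differentiable at $\beta_c$ if and only if $N\le p^2$.
\end{theorem}

Theorem~\ref{T2.3} expresses $c_f$ through an infinitesimally invariant measure of \eqref{E-X}. If $N>p^2$, then $c_f=-\int f\D\pi$, where $\pi$ is the stationary law.

\begin{remark}
For $m=2$ the three rates are $\varepsilon^2$, $\varepsilon/\log(1/\varepsilon)$ and $\varepsilon$, in dimensions $N=3$, $N=4$ and $N\ge5$ respectively, as in \cite{KS}.
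\end{remark}

{\it Section~\ref{S2} proves the three theorems and applies them to the control problem. Appendix~\ref{AppA} solves the linearized equation, and Appendix~\ref{AppB} constructs the radial profile needed for Theorem~\ref{T1.3}.}

\section{Proofs of main results}\label{S2}
We need two known facts. For (a), see \cite{BM,I15}. Part (b) is Bernstein's estimate; see \cite{I12}, or \cite[Proposition~2.1]{ABR} with two equal components.

\begin{proposition}\label{P2.1}
\begin{itemize}
\item[(a)] For every $\beta$, equation \eqref{EP} with $\lambda=\lambda^*(\beta)$ has a solution in $C^2(\RN)$.
\item[(b)] If $\psi\in C^1(B_3)$ and $v\in C^2(B_3)$ solves $\cF[v]=\psi$, then
\[
\sup_{B_1}|\nabla v|\le C(N,m)\Bigl(1+\sup_{B_2}|\psi|^{1/m}+\sup_{B_2}|\nabla\psi|^{1/(2m-1)}\Bigr).
\]
\end{itemize}
\end{proposition}

From now on $g=\beta_cf$, and $u$ is a $C^2$ solution of $\cF[u]=g$ in $\RN$. Apply (b) to $y\mapsto R^{p-2}u(x+Ry)$ with $R=|x|/4$. The right-hand side of the rescaled equation is $R^pg(x+Ry)$, so
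\begin{equation}\label{E-grad}
|\nabla u(x)|\le C\jb{x}^{1-p}.
\end{equation}
The next lemma collects elementary properties. The arguments for (b)--(d) follow \cite{CI}.

\begin{lemma}\label{L2.1}
\begin{itemize}
\item[(a)] Convex combinations and maxima of two weak subsolutions are weak subsolutions.
\item[(b)] If \eqref{EP} has a weak subsolution, then $\lambda\le\lambda^*(\beta)$.
\item[(c)] There are $c_0>0$ and a smooth $\phi$ with $|\nabla\phi|\le C\jb{x}^{1-p}$ and $\cF[\phi]\le-c_0\jb{x}^{-p}$.
\item[(d)] $0<\beta_c<\infty$, $\lambda^*=0$ on $[0,\beta_c]$, and $\lambda^*<0$ on $(\beta_c,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first claim holds because $H$ is convex. For $\max\{v_1,v_2\}$, take a test function $\chi\ge0$ and a nondecreasing Lipschitz function $\vartheta$ with values in $[0,1]$. Test the two inequalities with $\chi\vartheta(v_1-v_2)$ and $\chi(1-\vartheta(v_1-v_2))$, and add. Drop the nonnegative term $\int\chi\vartheta'|\nabla(v_1-v_2)|^2$, and let $\vartheta\to\mathbf 1_{(0,\infty)}$.

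(b) Mollify, and use Jensen's inequality and the uniform continuity of $f$.

(c) Let $\nabla\phi=c\jb{x}^{-p}x$. Then $\cF[\phi]\le(c^m/m-c(N-p))\jb{x}^{-p}$. Take $c$ small.

(d) Test a subsolution with $\eta^p$, where $0\le\eta\in C_c^1(\RN)$. Young's inequality gives
\begin{equation}\label{E-test}
\lambda^*(\beta)\int\eta^p\le\int\bigl(p^{p-1}|\nabla\eta|^p+\beta f\eta^p\bigr).
\end{equation}
Dilating $\eta$ shows that $\lambda^*\le0$. Choosing $\eta$ supported in $\{f<0\}$ shows that $\lambda^*(\beta)<0$ for large $\beta$. By (c), $\lambda^*(\beta)=0$ for small $\beta$. Finally, $\lambda^*$ is concave and Lipschitz continuous.
\end{proof}

\begin{remark}\label{R2.1}
If $N\le p$ and $f\le0$, $f\not\equiv0$, then \eqref{E-test} with cut-off functions of small $p$-energy gives $\beta_c=0$. Also, Theorem~\ref{T1.1} fails for $\delta_0=0$. Indeed, let $f=-\jb{x}^{-p}$. Then \eqref{E-test} and the sharpness of Hardy's inequality give $\beta_c\le(N-p)^p/p$. At this value of $\beta$, the function $\phi$ with $c=(N-p)^{p-1}$ is a strict subsolution for $\lambda=0$.
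\end{remark}

\subsection{Uniqueness}
The proof rests on averaging two optimizers and using strict convexity. In \cite{ABC,ABR} this is done with optimal invariant probability measures. Such measures need not exist here, so we average subsolutions.

\begin{theorem}\label{T2.1}
Every weak subsolution of $\cF[v]=g$ in $\RN$ differs from $u$ by a constant.
\end{theorem}

\begin{proof}
Suppose that $v_1$ is a weak subsolution and $v_1-u$ is not constant. Put
\[
v=\tfrac12(u+v_1),\qquad \psi=\tfrac12\bigl(H(\nabla u)+H(\nabla v_1)\bigr)-H(\nabla v).
\]
Then $\cF[v]\le g-\psi$. The function $\psi$ is locally bounded, nonnegative, and positive on a set of positive measure. We spread this gain over the whole space.

Choose $R$ so large that $\psi\not\equiv0$ in $B_R$ and $|g|\le\frac{c_0}2\jb{x}^{-p}$ outside $B_R$. Let $\cL_v=\Delta-\nabla H(\nabla v)\cdot\nabla$, and solve
\[
-\cL_v\eta_1=\psi,\quad -\cL_v\eta_2=1\quad\text{in }B_{2R},\qquad \eta_1=\eta_2=0\quad\text{on }S_{2R}.
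\]
The solutions lie in $W^{2,q}(B_{2R})$ for every $q<\infty$, hence in $C^1(\overline{B}_{2R})$. By the strong maximum principle, $\eta_1>0$ in $B_{2R}$; see \cite[Chapter~9]{GT}. Fix $K$ such that $\eta=K\eta_1-\eta_2-1$ is positive on $\overline B_R$. Since $H\in C^1$, for small $t>0$ we have
\[
\cF[v+t\eta]\le g-\psi+t(K\psi-1)+o(t)\le g-\frac t2\quad\text{in }B_{2R}.
\]
Let $\tilde v=\max\{v,v+t\eta\}$ in $B_{2R}$, and $\tilde v=v$ elsewhere. As $\eta<0$ near $S_{2R}$, Lemma~\ref{L2.1}(a) gives $\cF[\tilde v]\le g-\frac t2\mathbf 1_{B_R}$ in $\RN$. Hence, for small $s>0$,
\[
\cF[(1-s)\tilde v+s\phi]\le g+s|g|-\frac{(1-s)t}2\mathbf 1_{B_R}-sc_0\jb{x}^{-p}\le g-\frac{sc_0}2\jb{x}^{-p}.
\]
The last expression is at most $\beta f$ for some $\beta>\beta_c$. This contradicts Lemma~\ref{L2.1}(b) and (d).
\end{proof}

We deduce a comparison principle that needs no condition at infinity.

\begin{corollary}\label{C2.1}
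Let $\Omega\ne\RN$ be open, and let $w\in C(\overline\Omega)$ be a weak subsolution of $\cF[w]=g$ in $\Omega$. If $w\le u$ on $\partial\Omega$, then $w\le u$ in $\Omega$.
\end{corollary}

\begin{proof}
For $s>0$, take $\max\{u,w-s\}$ in $\Omega$ and extend it by $u$. This function equals $u$ near $\partial\Omega$, so it is a weak subsolution in $\RN$. By Theorem~\ref{T2.1} it equals $u$ everywhere. Let $s\to0$.
\end{proof}

\subsection{Behaviour at infinity}
Set
\begin{equation}\label{E-const}
k=m(N-p),\qquad z_*=k^{p-1},\qquad \nu=\frac{N-p}{p-1},\qquad \gamma=k+2-N=2-p+\nu .
\end{equation}
If $U$ is radial and $U'(r)=z(r)r^{1-p}$, then
\begin{equation}\label{E-rad}
\cF[U]=r^{-p}\bigl(G(z)-rz'\bigr),\qquad G(z)=\frac1m|z|^m-(N-p)z .
\end{equation}
The function $G$ is convex, $G(z_*)=0$ and $G'(z_*)=\nu$. In particular, $z\equiv z_*$ defines a solution $U_*$ of $\cF[U_*]=0$ in $\RN\setminus\{0\}$. Fix
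\[
0<\delta<\min\Bigl\{\frac{\delta_0}{p+\delta_0},\,N-p\Bigr\},
\]
and put $z_\pm(r)=z_*\pm r^{-\delta}$. Note that $\delta<\min\{1,\delta_0\}$.

\begin{lemma}\label{L2.2}
For all large $R$ and all $|x|\ge R$,
\begin{equation}\label{E-two}
\min_{S_R}u+\int_R^{|x|}z_-(r)r^{1-p}\D r\le u(x)\le\max_{S_R}u+\int_R^{|x|}z_+(r)r^{1-p}\D r .
\end{equation}
Moreover, there is $K\ge2$ such that, for all large $R$,
\begin{equation}\label{E-mono}
u(x)\ge\max_{S_R}u\quad\text{whenever }|x|\ge KR .
\end{equation}
\end{lemma}

\begin{proof}
We have $G(z_-)-rz_-'=-(\nu+\delta+o(1))r^{-\delta}$. By \eqref{E-rad}, the left side of \eqref{E-two} is a subsolution outside $B_R$ for large $R$. So Corollary~\ref{C2.1} gives the first inequality.

For the second, let $s>0$, and let $U$ correspond to $z=z_++sr^{\nu/2}$ with $U(R)=0$. Since $G(z)\ge\nu(z-z_*)$, we get $\cF[U]\ge(\nu+\delta)r^{-p-\delta}>g$ for $r\ge R$, with $R$ large independently of $s$. Hence $u-U$ has no local maximum in $\{|x|>R\}$. By \eqref{E-grad}, $u-U$ decreases along rays outside a large ball, so it attains its supremum over $\{|x|\ge R\}$. Thus $u-U\le\max_{S_R}u$. Let $s\to0$.

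We turn to \eqref{E-mono}. Suppose first that $p\le2$. For $|x|\ge KR$, the first integral in \eqref{E-two} is at least $\frac12z_*R^{2-p}\log K$. Since $\osc_{S_R}u\le CR^{2-p}$ by \eqref{E-grad}, any large $K$ will do.

Suppose now that $p>2$. By \eqref{E-grad} we may normalize $u$ so that $|u|\le C\jb{x}^{2-p}$. Letting $|x|\to\infty$ in \eqref{E-two} gives $\min_{S_R}u\le-cR^{2-p}$. Using \eqref{E-grad} again, we find a ball of radius $c_1R$ centered on $S_R$ on which $u\le-c_1R^{2-p}$, with $c_1\in(0,1)$ independent of $R$.

Because $2<p+\delta<N$, the function $\Gamma=C\jb{x}^{2-p-\delta}$ satisfies $-\Delta\Gamma\ge|g|$ for large $C$. Then $\Gamma-u$ is superharmonic and tends to zero at infinity, so it is nonnegative. For $y\in S_R$, the mean value inequality on the ball of radius $3R$ about $y$ gives $(\Gamma-u)(y)\ge cR^{2-p}$. Hence $\max_{S_R}u\le-\frac c2R^{2-p}$ for large $R$. On the other hand, $u(x)\ge-C(KR)^{2-p}$ for $|x|\ge KR$. This gives \eqref{E-mono} for large $K$.
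\end{proof}

To close the gap in \eqref{E-two} we need to improve the bound $\osc_{S_R}u\le CR^{2-p}$. We use Alexandrov reflection in the manner of Aronson and Caffarelli \cite{AC}. A convex combination with $\phi$ absorbs the tail of the potential.

\begin{theorem}\label{T2.2}
As $|x|\to\infty$, we have $\nabla u(x)=z_*|x|^{-p}x+O(|x|^{1-p-\delta})$. Consequently \eqref{E-b} holds.
\end{theorem}

\begin{proof}
{\bf Step 1.} We show that
\begin{equation}\label{E-osc}
\osc_{S_r}u\le Cr^{2-p-\delta}\quad\text{for large }r .
\end{equation}
Put $\varrho=r^{p/(p+\delta_0)}$, and take $y\in S_r$ and $y'\in S_{r+2K\varrho}$. The hyperplane bisecting the segment $[y,y']$ is $\{x\cdot n=t\}$, where
\[
n=\frac{y'-y}{|y'-y|},\qquad t=\frac{|y'|^2-|y|^2}{2|y'-y|}\ge K\varrho .
\]
Let $x^*$ be the mirror image of $x$ in this hyperplane, and let
\[
\Omega=\{x:\ x\cdot n>t,\ |x^*|>\varrho\}.
\]
Then $y'\in\Omega$, and $|x^*|<|x|$ in $\Omega$.

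Put $M=\max_{S_\varrho}(\phi-u)$. For large $r$ we have $\cF[\phi]\le g$ outside $B_\varrho$, so Corollary~\ref{C2.1} gives $\phi-M\le u$ there. Define
\[
w(x)=(1-s)u(x^*)+s\bigl(\phi(x^*)-M\bigr),\qquad s=\frac{2\beta_cC_0}{c_0}\varrho^{-\delta_0}<1 .
\]
Then $w(x)\le u(x^*)$ on $\overline\Omega$. By convexity, for $x\in\Omega$,
\[
\cF[w](x)\le|g(x^*)|-sc_0\jb{x^*}^{-p}\le-\beta_cC_0\jb{x^*}^{-p-\delta_0}\le g(x).
\]
On the flat part of $\partial\Omega$ we have $x^*=x$. On the spherical part we have $|x^*|=\varrho$ and $|x|\ge K\varrho$, so $u(x^*)\le u(x)$ by \eqref{E-mono}. Thus $w\le u$ on $\partial\Omega$. Corollary~\ref{C2.1} gives $w(y')\le u(y')$, that is,
\[
u(y)-u(y')\le s\,(u-\phi+M)(y).
\]
The function $u-\phi+M$ vanishes at a point of $S_\varrho$, and its gradient is at most $C\varrho^{1-p}$ outside $B_\varrho$. So the right side is at most $C\varrho^{1-p-\delta_0}r$. Projecting $y'$ radially onto $S_r$ changes $u(y')$ by at most $C\varrho r^{1-p}$. Therefore
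\[
\osc_{S_r}u\le C\varrho^{1-p-\delta_0}r+C\varrho r^{1-p}=2Cr^{2-p-\delta_0/(p+\delta_0)},
\]
which proves \eqref{E-osc}.

{\bf Step 2.} By \eqref{E-two} and \eqref{E-osc}, there is a constant $c_R$ such that $v=u-U_*-c_R$ satisfies $|v|\le CR^{2-p-\delta}$ on $B_{4R}\setminus B_R$. On this annulus,
\[
-\Delta v+\bar b\cdot\nabla v=g,\qquad \bar b=\int_0^1\nabla H(\nabla U_*+t\nabla v)\D t,
\]
and $|\bar b|\le C/R$ by \eqref{E-grad}. The rescaled interior $W^{2,q}$ estimate gives $|\nabla v|\le CR^{1-p-\delta}$ on $S_{2R}$. Finally, \eqref{E-b} follows because $\nabla H$ is homogeneous of degree $m-1$ and smooth away from the origin.
\end{proof}

\subsection{Recurrence and transience}
Let $\cL=\Delta-b\cdot\nabla$ be the generator of \eqref{E-X}. By \eqref{E-b} and \eqref{E-const}, every radial $\Phi$ satisfies
\begin{equation}\label{E-Lrad}
\cL\Phi=\Phi''+\frac{1-\gamma+O(r^{-\delta})}r\,\Phi' .
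\end{equation}
A direct computation shows that
\begin{equation}\label{E-equiv}
\gamma\ge0\iff m\ge1+\frac1{\sqrt{N-1}},\qquad\quad \gamma>2\iff\nu>p\iff N>p^2 .
\end{equation}
Fix $\sigma\in(0,\delta)$ so small that $\tau=\gamma-\sigma$ satisfies $\tau>2-p$ and $\sigma|\tau|\le\frac12$, and also $\tau>2$ if $\gamma>2$. Let $\cX$ be the Banach space of functions with $\|\psi\|=\|\jb{x}^{2-\tau}\psi\|_{L^\infty}<\infty$. It contains $f$ and $\jb{x}^{-p}$, and it contains the constants if $N>p^2$. The following result is proved in Appendix~\ref{AppA}.

\begin{proposition}\label{P2.2}
For each $\psi\in\cX$ there are a unique number $\Lambda(\psi)$ and a function $h\in\bigcap_{q<\infty}W^{2,q}_{\rm loc}(\RN)$, unique up to a constant, such that
\begin{equation}\label{E-h}
\cL h=\psi,\qquad \nabla h(x)=\Lambda(\psi)|x|^{\gamma-2}x+O(|x|^{\tau-1})\quad\text{as }|x|\to\infty .
\end{equation}
The functional $\Lambda$ is linear, and $\Lambda(\psi)>0$ if $\psi\ge0$ and $\psi\not\equiv0$.
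\end{proposition}

Since $b$ is locally H\"older continuous, $h$ is of class $C^2$ whenever $\psi$ is locally H\"older continuous.

Being positive, $\Lambda$ is bounded on $\cX$ and is represented on $C_c(\RN)$ by a Radon measure $\mu$. By truncation, $\Lambda(\psi)=\int\psi\D\mu$ for every continuous $\psi=o(|x|^{\tau-2})$. Also $\Lambda(\cL\chi)=0$ for $\chi\in C^2_c(\RN)$. Thus $\mu$ is infinitesimally invariant for \eqref{E-X}.

The equation for $u$ can be written as $-\cL u=\beta_cf+\frac1p|b|^p$. Since $\nabla u=O(|x|^{\tau-1})$, the functional $\Lambda$ vanishes on the right side. Hence
\begin{equation}\label{E-A}
A:=-\int f\D\mu=\frac1{p\beta_c}\int|b|^p\D\mu>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
We use the standard Lyapunov tests \cite[Chapter~6]{Pinsky}. Let $\Phi_\pm'(r)=r^{\gamma-1}(1\pm r^{-\delta/2})$. By \eqref{E-Lrad}, $\cL\Phi_+<0<\cL\Phi_-$ for large $r$.

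If $\gamma<0$, then $\Phi_-(\infty)-\Phi_-$ is a positive supersolution near infinity that tends to zero, so $X$ is transient. If $\gamma\ge0$, then $\Phi_+\to\infty$, so $X$ is recurrent. If $\gamma>2$, then $\cL|x|^2\to2(2-\gamma)<0$, so $X$ is positive recurrent.

It remains to exclude a stationary law $\pi$ when $\gamma\le2$. Let $h$ solve \eqref{E-h} with $\psi=\jb{x}^{-p}$. Let $\zeta_R=\zeta(\cdot/R)$, where $0\le\zeta\in C_c^\infty(B_2)$ equals $1$ on $B_1$, and let $c_R$ be a value of $h$ on $S_R$. On $B_{2R}\setminus B_R$ we have $|h-c_R|+R|\nabla h|\le CR^\gamma$. So the identity $\int\cL(\zeta_R(h-c_R))\D\pi=0$ gives
\[
\int\zeta_R\jb{x}^{-p}\D\pi\le CR^{\gamma-2}\,\pi(\RN\setminus B_R)\longrightarrow0\quad\text{as }R\to\infty,
\]
which is impossible. The theorem now follows from \eqref{E-equiv}.
\end{proof}

If $N>p^2$, then $\mu(\RN)=\Lambda(1)$ is finite. In that case Echeverr\'ia's theorem \cite[Theorem~4.9.17]{EK} shows that the infinitesimally invariant probability measure $\mu/\Lambda(1)$ is the stationary law $\pi$.

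\subsection{The eigenvalue near the threshold}
Just above $\beta_c$, and far from the origin, we compare with a radial solution of $\cF[U]=E$ for a small $E>0$. By \eqref{E-rad} and scaling, this leads to the following profile, constructed in Appendix~\ref{AppB}.

\begin{lemma}\label{L2.3}
There is a positive nondecreasing function $Y$ on $(0,\infty)$ such that
\begin{equation}\label{E-Y}
sY'(s)=G(z_*+Y(s))-s^p,\qquad Y(s)\le C(1+s)^{p-1}.
\end{equation}
As $s\to0$, it behaves as follows.
\begin{itemize}
\item[(i)] If $\nu<p$, then $Y(s)\sim c_*s^\nu$ for some $c_*=c_*(N,m)>0$.
\item[(ii)] If $\nu=p$, then $Y(s)\sim s^p\log(1/s)$.
\item[(iii)] If $\nu>p$, then $cs^p\le Y(s)\le Cs^p$.
\end{itemize}
\end{lemma}

For $\alpha>0$ define
\[
E_\alpha(\varepsilon)=
\begin{cases}
(\alpha\varepsilon/c_*)^{p/\nu}&\text{if }\nu<p,\\
p\alpha\varepsilon/\log(1/\varepsilon)&\text{if }\nu=p,\\
\alpha\varepsilon/\Lambda(1)&\text{if }\nu>p .
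\end{cases}
\]
Theorem~\ref{T1.3} is contained in the next statement.

\begin{theorem}\label{T2.3}
With $A$ as in \eqref{E-A}, we have $\lambda^*(\beta_c+\varepsilon)\sim-E_A(\varepsilon)$ as $\varepsilon\downarrow0$.
\end{theorem}

\begin{proof}
Fix a positive $\alpha\ne A$ and write $E=E_\alpha(\varepsilon)$. It suffices to show, for small $\varepsilon$, that $\lambda^*(\beta_c+\varepsilon)\ge-E$ if $\alpha>A$, and that $\lambda^*(\beta_c+\varepsilon)\le-E$ if $\alpha<A$. We construct a subsolution in the first case, and a supersolution in the second, of
\begin{equation}\label{E-eps}
\cF[v]=g+\varepsilon f+E .
\end{equation}
Upper signs refer to the supersolution and lower signs to the subsolution.

Put $Y_E(r)=Y(E^{1/p}r)$ and $E_0=\lim_{\varepsilon\to0}E/\varepsilon$. Lemma~\ref{L2.3} has the following consequences.
\begin{itemize}
\item If $\nu\le p$, then $E_0=0$ and $Y_E(r)/\varepsilon\to\alpha r^\nu$ locally uniformly on $(0,\infty)$.
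\item If $\nu>p$, then $E_0\Lambda(1)=\alpha$ and $Y_E(r)/\varepsilon\le Cr^p$ for $r\le E^{-1/p}$.
\end{itemize}
In both cases $Y_E(r)\ge Y_E(1)\ge c\varepsilon$ for $r\ge1$ and small $\varepsilon$.

{\bf Step 1: the outer function.} Let $V$ be radial with $V'=y(r)r^{1-p}$ and $y\ge0$. By Theorem~\ref{T2.2}, $r^{p-1}\nabla u=z_*\hat x+\varsigma$, where $\hat x=x/r$ and $|\varsigma|\le Cr^{-\delta}$. Hence
\[
r^p\bigl(\cF[u+V]-g\bigr)=H\bigl((z_*+y)\hat x+\varsigma\bigr)-H(z_*\hat x+\varsigma)-(N-p)y-ry' .
\]
For $|\varsigma|\le z_*/2$ and $t\ge0$ we have $|D^2H((z_*+t)\hat x+\varsigma)|\le C(1+t)^{m-2}$. So, for large $r$,
\begin{equation}\label{E-outer}
\Bigl|r^p\bigl(\cF[u+V]-g\bigr)-\bigl(G(z_*+y)-ry'\bigr)\Bigr|\le Cr^{-\delta}(y+y^m).
\end{equation}
The error is small relative to $y$. This will let us match at a radius that does not depend on $\varepsilon$.

Take $y=\theta Y_E$ with $\theta=1\pm K_1r^{-\delta}$, and consider only $r$ so large that $\frac12\le\theta\le2$. By \eqref{E-Y}, $Y_E^m\le C(Y_E+Er^p)$. Also $\varepsilon r^p|f|\le Cr^{-\delta}Y_E$. So the sum of $\varepsilon r^p|f|$ and the right side of \eqref{E-outer} is at most
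\[
C_1r^{-\delta}(Y_E+Er^p),
\]
with $C_1$ independent of $K_1$ and $\varepsilon$. Since $G$ is convex and $G(z_*)=0$, we have $\pm\bigl(G(z_*+\theta Y_E)-\theta G(z_*+Y_E)\bigr)\ge0$. Together with \eqref{E-Y}, this gives
\[
\pm\bigl(G(z_*+y)-ry'-Er^p\bigr)\ge K_1r^{-\delta}(Er^p+\delta Y_E).
\]
Choose $K_1=C_1/\delta$. Then $u+V$ is a supersolution, respectively a subsolution, of \eqref{E-eps} for $r\ge R_1$, where $R_1$ is independent of $\varepsilon$.

{\bf Step 2: the inner function.} Let $\psi_0=\jb{x}^{-p}$. Choose $\eta>0$ so small that
\[
d=\alpha-A\pm\eta\Lambda(\psi_0)
\]
has the sign of $\alpha-A$. Let $h$ solve \eqref{E-h} with $\psi=-(f+E_0\pm\eta\psi_0)\in\cX$. Locally uniformly as $\varepsilon\to0$,
\[
\cF[u+\varepsilon h]=g-\varepsilon\cL h+o(\varepsilon)=g+\varepsilon f+E\pm\varepsilon\eta\psi_0+o(\varepsilon).
\]
So on any fixed ball, $u+\varepsilon h$ is a supersolution, respectively a subsolution, of \eqref{E-eps} for small $\varepsilon$.

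{\bf Step 3: matching.} Let $w=V/\varepsilon-h$, and let $R>R_1$. For all $\varepsilon$ small enough, depending on $R$, we have
\[
\bigl|\nabla w-d\,|x|^{\gamma-2}x\bigr|\le CR^{\tau-1}\quad\text{on }\overline B_{2R}\setminus B_R,
\]
with $C$ independent of $R$. Indeed, if $\nu\le p$, the term $\alpha$ in $d$ comes from $V'/\varepsilon\to\alpha\theta r^{\gamma-1}$. If $\nu>p$, it comes from $E_0\Lambda(1)=\alpha$, while $V'/\varepsilon\le Cr\le Cr^{\tau-1}$. It follows that
\[
w(x')-w(x)=dR^\gamma\int_1^2t^{\gamma-1}\D t+O(R^\tau),\qquad x\in S_R,\ x'\in S_{2R}.
\]
Fix $R$ so large that this difference always has the sign of $d$, and then take $\varepsilon$ small.

Suppose that $\alpha>A$. Choose the additive constant in $V$ so that $w<0$ on $S_R$ and $w>0$ on $S_{2R}$. Take the function equal to $u+\varepsilon h$ in $B_R$, to $u+V$ outside $B_{2R}$, and to the maximum of the two in between. It is a weak subsolution of \eqref{E-eps}. By Lemma~\ref{L2.1}(b), $\lambda^*(\beta_c+\varepsilon)\ge-E$.

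Suppose that $\alpha<A$. Now arrange that $w>0$ on $S_R$ and $w<0$ on $S_{2R}$, and glue with the minimum. Call the resulting function $\bar v$. Outside a compact set we have $x\cdot\nabla\bar v\ge0$, so $\bar v$ is bounded below.

Let $v$ solve \eqref{EP} with $\beta=\beta_c+\varepsilon$ and $\lambda=\lambda^*(\beta)$. By Proposition~\ref{P2.1}, $v$ exists and is globally Lipschitz. So, for $s>0$, the function $v-\bar v-s|x|^2$ attains its maximum at some point $x_s$. Let $v_0$ be a $C^2$ branch of $\bar v$ that is active at $x_s$. Then $v-v_0-s|x|^2$ has a local maximum there. At this point,
\[
\beta f-\lambda^*(\beta)\ge\cF[v_0+s|x|^2]\ge\cF[v_0]-2Ns+2s\,x\cdot\nabla H(\nabla v_0)\ge\beta f+E-Cs,
\]
with $C$ independent of $s$. Letting $s\to0$ gives $\lambda^*(\beta_c+\varepsilon)\le-E$.
\end{proof}

\subsection{Application to optimal ergodic control}
We use the linear programming formulation of the control problem, as in \cite{ABC,ABR}. Let $\mathcal M$ be the set of probability measures $\varpi$ on $\RN\times\RN$ such that $\int|\xi|^p\D\varpi<\infty$ and
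\[
\int\bigl(\Delta\chi(x)-\xi\cdot\nabla\chi(x)\bigr)\,\varpi(\mathrm dx,\mathrm d\xi)=0\qquad\text{for all }\chi\in C_c^2(\RN).
\]
The cost at the critical coupling is $J(\varpi)=\int\bigl(\frac1p|\xi|^p+\beta_cf(x)\bigr)\D\varpi$.

\begin{theorem}\label{T2.4}
We have $\inf_{\mathcal M}J=0$. The infimum is attained if and only if $N>p^2$, and then the only minimizer is $\pi(\mathrm dx)\delta_{b(x)}(\mathrm d\xi)$.
\end{theorem}

\begin{proof}
Take $\chi=\zeta_R(u-c_R)$, where $c_R$ is a value of $u$ on $S_R$. By \eqref{E-grad}, $\nabla\chi\to\nabla u$ and $\Delta\chi\to\Delta u$ boundedly as $R\to\infty$. The equation for $u$ then gives
\[
J(\varpi)=\int\Bigl(\frac1p|\xi|^p-\xi\cdot\nabla u+H(\nabla u)\Bigr)\D\varpi\ge0 .
\]
Equality holds exactly when $\xi=b(x)$ almost everywhere with respect to $\varpi$. In that case the first marginal of $\varpi$ is a stationary law of \eqref{E-X}, by Echeverr\'ia's theorem. By Theorem~\ref{T1.2}, such a law exists if and only if $N>p^2$, and it is then unique.

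Finally, the centered Gaussian law with covariance $R^2I$, together with the control $\xi=x/R^2$, defines an element of $\mathcal M$. Its cost tends to zero as $R\to\infty$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{P2.2}}\label{AppA}
The argument is a direct version of the Fredholm theory in weighted spaces \cite{LM}. We compare $\cL$ with the radial operator $\cL_0=\Delta-b_0\cdot\nabla$, where $b_0=kx/\jb{x}^2$. Note that $\cL_0$ also satisfies \eqref{E-Lrad}.

\begin{proof}
{\bf Step 1: uniqueness and positivity.} Suppose that $\cL h\ge0$ and $\nabla h=a|x|^{\gamma-2}x+O(|x|^{\tau-1})$ with $a\le0$. We claim that $h$ is constant.

Let $\Phi'=r^{\tau'-1}$ with $\tau<\tau'<\gamma$. By \eqref{E-Lrad} there is $R$ such that $\cL\Phi<0$ for $r\ge R$. Normalize $\Phi(R)=0$. For $s>0$, the function $h-s\Phi$ is a strict subsolution outside $B_R$, and it decreases along rays outside a large ball. So it attains its supremum over $\{|x|\ge R\}$ on $S_R$. Letting $s\to0$, we see that $h$ attains its global maximum in $\overline B_R$. The strong maximum principle proves the claim.

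The claim gives the positivity of $\Lambda$. Applied to $\pm h$ when $\cL h=0$, it gives uniqueness, and hence linearity. The same argument works for $\cL_0$.

{\bf Step 2: existence for $\cL_0$.} Let $\omega(r)=r^{N-1}\jb{r}^{-k}$, so that the radial part of $\cL_0$ is $\omega^{-1}\partial_r\,\omega\,\partial_r$. Write $\psi=\bar\psi+\psi^\perp$, where $\bar\psi$ is the spherical mean. For $\bar\psi$ take the radial solution
\[
\bar h'(r)=\frac1{\omega(r)}\int_0^r\omega\bar\psi
=r^{\gamma-1}\Bigl(\int_0^\infty\omega\bar\psi+O(\|\psi\|r^{-\sigma})\Bigr).
\]

For $\psi^\perp$, solve $\cL_0h_R=\psi^\perp$ in $B_R$ with $h_R=0$ on $S_R$. By rotation invariance and uniqueness, $h_R$ has zero spherical means. Let $y(r)=\|h_R(r\,\cdot)\|_{L^2(S_1)}$, so that $y(0)=y(R)=0$. Differentiate $y^2$ twice, and use the Poincar\'e inequality on $S_1$ together with $|y'|\le\|\partial_rh_R(r\,\cdot)\|_{L^2(S_1)}$. This gives, on $\{y>0\}$,
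\[
\mathcal Py:=\frac{(\omega y')'}\omega-\frac{N-1}{r^2}\,y\ge-C\|\psi\|\jb{r}^{\tau-2}.
\]
A computation shows that $\cL_0\jb{x}^\tau=\tau\jb{x}^{\tau-4}(N-\sigma|x|^2)$. Put $\bar y=K_0+\jb{r}^\tau$, with $K_0=0$ if $\tau\le0$ and $K_0$ large if $\tau>0$. Since $\sigma|\tau|\le\frac12$, we get $\mathcal P\bar y\le-\frac12\jb{r}^{\tau-2}$. The one-dimensional maximum principle now yields $y\le C\|\psi\|\jb{r}^\tau$, uniformly in $R$.

Interior estimates on the unit ball and on dyadic annuli give $|\nabla h_R|\le C\|\psi\|\jb{x}^{\tau-1}$ in $B_{R/2}$, together with local $W^{2,q}$ bounds. Let $R\to\infty$ along a subsequence and add $\bar h$. We obtain a solution $h$ of \eqref{E-h} with $\cL_0$ in place of $\cL$. By Step 1 the map $T\psi=\nabla h$ is well defined and linear. It satisfies $|T\psi|\le C\|\psi\|\jb{x}^{\gamma-1}$, and it maps bounded sets to locally equicontinuous families.

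{\bf Step 3: existence for $\cL$.} Define $\mathcal K\psi=(b-b_0)\cdot T\psi$. By \eqref{E-b},
\[
\jb{x}^{2-\tau}|\mathcal K\psi|\le C\|\psi\|\jb{x}^{\sigma-\delta}.
\]
As $\sigma<\delta$, the Arzel\`a--Ascoli theorem shows that $\mathcal K$ is compact on $\cX$. If $\nabla h=T\psi$, then $\cL h=(I-\mathcal K)\psi$. If this vanishes, then $h$ is constant by Step 1, and so $\psi=\cL_0h=0$. Thus $I-\mathcal K$ is injective. By the Fredholm alternative it is surjective, which proves existence.
\end{proof}

\section{The radial profile}\label{AppB}
\begin{proof}[Proof of Lemma~\ref{L2.3}]
We solve $sz'=G(z)-s^p$. Let $\underline z(s)>z_*$ be the root of $G(\underline z)=s^p$, and let $\bar z=C(1+s)^{p-1}$. For large $C$,
\[
s\underline z'>0=G(\underline z)-s^p,\qquad 0<s\bar z'<G(\bar z)-s^p .
\]
In particular $\underline z<\bar z$. These inequalities show that the solution $z_n$ with $z_n(n)=\underline z(n)$ stays between $\underline z$ and $\bar z$ on $(0,n]$. The sequence $z_n$ increases to a solution $Z$ on $(0,\infty)$ with $\underline z\le Z\le\bar z$.

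The function $Y=Z-z_*$ is positive and nondecreasing, and it satisfies \eqref{E-Y}. From $Z\ge\underline z$ we also get $Y\ge cs^p$ for $s\le1$.

For $s\le1$ put $Q=G(z_*+Y)-\nu Y$, so that $0\le Q\le CY^2$. Integrating \eqref{E-Y} gives
\begin{equation}\label{E-int}
s^{-\nu}Y(s)=Y(1)+\int_s^1t^{p-\nu-1}\D t-\int_s^1t^{-\nu-1}Q(t)\D t .
\end{equation}
Dropping the last term, we bound $Y(s)$ by $Cs^\nu$ if $\nu<p$, by $Cs^p\log(2/s)$ if $\nu=p$, and by $Cs^p$ if $\nu>p$. This proves (iii). For $\nu\le p$, these bounds show that the last integral in \eqref{E-int} converges as $s\to0$. This proves (ii), and also the existence of the limit $c_*$ in (i).

Finally, if $\nu<p$, then
\[
\bigl(\log(s^{-\nu}Y)\bigr)'\le\frac Q{sY}\le Cs^{\nu-1}\quad\text{on }(0,1].
\]
Integrating over $(s,1)$ shows that $s^{-\nu}Y(s)$ is bounded away from zero. Hence $c_*>0$.
\end{proof}

\end{document}
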